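\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform convergence of multigrid methods without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proofs of uniform multigrid convergence usually rest on ellipticity, or on knowing how the problem at hand degenerates. Two-grid theory needs neither, but it extends to many levels only if the two-grid method is fast enough, and for the W-cycle this already fails for rotated anisotropic diffusion. We consider an arbitrary symmetric second-order system with a positive semidefinite coefficient matrix, discretized by multilinear elements on a uniform grid in $d\geq2$ dimensions. We analyze one fixed cycle of linear cost: standard coarsening, Galerkin coarse-grid matrices, line or plane relaxation, and three coarse-grid iterations with step lengths $2,2,1$. For constant coefficients, its convergence factor is bounded by a number less than one that depends only on $d$. For smooth variable coefficients, the convergence remains uniform if the problem is merely coercive in $L^2$, or if its ellipticity constant is at least of order $h^2$. The theory also covers edge and face elements and, with Chebyshev acceleration, arbitrary coefficient jumps across the coarsest grid. Two coarse-grid iterations are shown to be insufficient.
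\end{abstract}

\section{Introduction}

A multigrid method is \emph{optimal} if one cycle has linear cost and reduces the error by a mesh-independent factor. It is \emph{robust} if this factor is also independent of the coefficients of the differential equation. Optimality for uniformly elliptic problems is classical~\cite{Hackbusch,TOS,Vassilevski}. Robustness, in contrast, has mostly been obtained one equation at a time, with components adapted to each.

Let $A\mathbf u=\mathbf f$ be a symmetric positive definite (SPD) finite element system for the form
\begin{equation}\label{form}
a(u,v)=\int_\Omega (Dv)^TK(x)\,Du\,dx,\qquad \Omega=(0,1)^d,
\end{equation}
where $Du$ lists the components of $u$ and their first derivatives, and $K(x)$ is symmetric positive semidefinite (SPSD). The standard test of robustness is rotated anisotropic diffusion,
\begin{equation}\label{aniso}
a(u,u)=\int_\Omega(\mathbf b\cdot\nabla u)^2+\varepsilon|\nabla u|^2\,dx,\qquad 0<\varepsilon\ll1,
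\end{equation}
in which the vector field $\mathbf b$ is unrelated to the grid. The class~\eqref{form} also contains anisotropic and nearly incompressible elasticity, curl--curl problems, and the least-squares formulation of every linear first-order system, hyperbolic ones included.

Given levels $0,\dots,L$ with prolongations $P_k$ and smoothers $M_k$, put $A_L=A$ and $A_{k-1}=P_k^TA_kP_k$. Algorithm~\ref{alg} defines preconditioners $B_k$, starting from $B_0=A_0$. The associated iteration has the error propagation matrix $E_{\rm MG}=I-B_L^{-1}A$. Replacing the list $2,2,1$ by $1$ or by $1,1$ would give the V- or the W-cycle.

\begin{algorithm}[!htbp]
\caption{Multigrid cycle at level $k\geq1$: $\mathbf u\gets B_k^{-1}\mathbf f$.}\label{alg}
\begin{algorithmic}[1]
\State Presmoothing: $\mathbf u\gets M_k^{-1}\mathbf f$
\State Restriction: $\mathbf r\gets P_k^T(\mathbf f-A_k\mathbf u)$, \ $\mathbf y\gets\mathbf 0$
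\State Coarse-grid iterations: for $\omega=2,2,1$, \ $\mathbf y\gets\mathbf y+\omega B_{k-1}^{-1}(\mathbf r-A_{k-1}\mathbf y)$
\State Prolongation: $\mathbf u\gets\mathbf u+P_k\mathbf y$
\State Postsmoothing: $\mathbf u\gets\mathbf u+M_k^{-1}(\mathbf f-A_k\mathbf u)$
\end{algorithmic}
\end{algorithm}

Every such cycle is a two-grid method with an inexact coarse solver. Notay~\cite{Notay} and Xu and Zhang~\cite{XuZhang} used this fact to derive multigrid estimates from two-grid quantities, with no reference to a differential equation. In particular, two-grid factors uniformly below $1/2$ imply uniform W-cycle convergence~\cite{Notay}. For~\eqref{aniso}, however, Fourier analysis predicts the two-grid factor $3/4$ for smooth errors that are constant along $\mathbf b$~\cite{Yavneh}, and the V- and W-cycles do deteriorate.

Uniform multigrid convergence for~\eqref{aniso} is well understood when the anisotropy is aligned with the grid~\cite{Stevenson,Neuss,BrambleZhang,WCXX}, and a two-level result for nonaligned grids is given in~\cite{YXZ}. Other degenerate problems have been treated through a local description of the kernel of the dominant term~\cite{Schoeberl,AFW,LWXZ}. Spectral coarse spaces yield two-level bounds in great generality~\cite{GenEO,KSA}, but their dimension is an output of the construction and may be large. Multigrid solvers for hyperbolic least-squares problems were studied experimentally in~\cite{DMMO}.

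The closest earlier results concern the algebraic multilevel iteration (AMLI)~\cite{AV,KM}. For scalar equations in two dimensions, with linear elements and coefficients that are constant on the coarsest triangles, AMLI is optimal for arbitrary anisotropy~\cite{AP,AM}. Coefficient-independent bounds for the strengthened Cauchy--Schwarz constant are also known for elasticity and for tetrahedra~\cite{Blaheta,AB}. Those bounds do not provide a solver for the block of newly added unknowns, which can itself be arbitrarily ill conditioned. We know of no earlier method proved to be optimal and robust for arbitrary anisotropy in three dimensions, for general curved fields $\mathbf b$, or for general systems.

In this paper, we prove that Algorithm~\ref{alg}, with line relaxation in two dimensions and plane relaxation in three, handles these cases together on uniform grids. For multilinear elements and any constant $K$,
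\[
\|E_{\rm MG}\|_A\leq1-\frac1{C(d)},
\]
where $C(d)$ depends neither on $K$, nor on the mesh size $h$, nor on the number of equations. For smooth $K$, the convergence is uniform under $L^2$-coercivity alone. For~\eqref{aniso} it is uniform for $\varepsilon\geq h^2$ and every Lipschitz field $\mathbf b$, whatever the topology of its field lines. Theorem~\ref{main} contains these statements and their extensions to edge elements, face elements, and discontinuous coefficients. Theorem~\ref{sharp} shows that three coarse-grid iterations are needed.

The proof has two ingredients. First, we construct a restriction that acts on all entries of $Du$ by the same scalar operator. It therefore commutes with every constant matrix $K$, and we show that coarsening by a factor $m$ increases the energy at most by a factor $Cm^2$. Second, the expression for the inexact two-grid preconditioner in~\cite{XuZhang} shows that Algorithm~\ref{alg} discounts the energy on each coarser level by a factor $5$. This outweighs the growth by a factor $4$ per level.

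Section~\ref{sec:pre} recalls two identities and describes the discrete problems. The algebraic estimate is derived in section~\ref{sec:alg}, and the decomposition in section~\ref{sec:dec}. Section~\ref{sec:mg} combines them and proves the lower bound. Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

The following conventions are used throughout.
\begin{itemize}
\item[--] $X\preceq Y$ means that $Y-X$ is SPSD, and $\|\mathbf v\|_X^2=\mathbf v^TX\mathbf v$.
\item[--] $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $a(v)$ abbreviates $a(v,v)$.
\item[--] $x\lesssim y$ means $x\leq Cy$ with $C$ depending only on $d$.
\item[--] Finite element functions are identified with their coefficient vectors.
\end{itemize}

Let $A$ and $B_{\rm c}$ be SPD, let $M\succeq A$ be symmetric, and let $P$ have full column rank. Set $A_{\rm c}=P^TAP$, $S=I-M^{-1}A$, and $\widetilde M=M(2M-A)^{-1}M$. The inexact two-grid preconditioner is defined by $I-B_{\rm ITG}^{-1}A=S(I-PB_{\rm c}^{-1}P^TA)S$, that is,
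\begin{equation}\label{invB}
B_{\rm ITG}^{-1}=\widetilde M^{-1}+SPB_{\rm c}^{-1}P^TS^T.
\end{equation}

\begin{lemma}[{\cite[Lemma~3.1]{XuZhang}}]\label{XZ}
With this notation,
\[
B_{\rm ITG}=A+S^T\Big(\widetilde M-\widetilde MP\big(P^T\widetilde MP+B_{\rm c}-A_{\rm c}\big)^{-1}P^T\widetilde M\Big)S.
\]
\end{lemma}

We also need the standard identity for additive methods; see, e.g.,~\cite{XuZikatanov}.

\begin{lemma}\label{additive}
Let the ranges of the matrices $U_i$ span $\mathbb R^n$, let the matrices $B_i$ be SPD, and put $X^{-1}=\sum_iU_iB_i^{-1}U_i^T$. Then
\[
\|\mathbf w\|_X^2=\min\Big\{\sum_i\|\mathbf w_i\|_{B_i}^2:\ \sum_iU_i\mathbf w_i=\mathbf w\Big\}.
\]
\end{lemma}

We now describe the discretization. Fix an integer $n_0\geq2$. The grid of level $k$ divides $\Omega$ into cubes of side $h_k=2^{-k}/n_0$, and $h=h_L$. Each coordinate direction is either periodic, or has two ends, each of which is free or clamped. In a periodic direction, the grid, the functions, and the coefficients are extended periodically. In one variable, let $Z_k$ be the space of piecewise constant functions, and let $Y_k$ be the space of continuous piecewise linear functions that vanish at clamped ends. For a \emph{type} $T\subset\{1,\dots,d\}$, let $V_k^T$ be the tensor product with the factor $Z_k$ in the directions $j\in T$ and the factor $Y_k$ in the others. The finite element spaces are
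\[
V_k=V_k^{T_1}\times\dots\times V_k^{T_r},\qquad V_0\subset\dots\subset V_L,\qquad N=\dim V_L.
\]
Their bases consist of products of hat functions and indicator functions, and $P_k$ is the matrix of the inclusion $V_{k-1}\subset V_k$.

For $u=(u_1,\dots,u_r)\in V_k$, the vector $Du$ lists the fields $u_\nu$ and the derivatives $\partial_ju_\nu$ with $j\notin T_\nu$. We assign to these entries the types $T_\nu$ and $T_\nu\cup\{j\}$, so that an entry of type $T$ belongs to $V_k^T$. In~\eqref{form}, $K$ is bounded, measurable, and SPSD, and $a$ is assumed to be positive definite on $V_L$. Thus $A_k$ is the matrix of $a$ on $V_k$.

\begin{definition}
A matrix function is \emph{admissible} if it is a sum $K^-+K^+$ of bounded measurable SPSD matrix functions such that $K^-$ involves only entries of $Du$ with $|T|\leq1$, and $K^+$ involves only entries with $|T|\geq d-1$.
\end{definition}

\begin{example}\label{elements}
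For continuous multilinear elements all $T_\nu$ are empty, so \emph{every} SPSD $K$ is admissible. For lowest-order Raviart--Thomas elements, $T_\nu$ is the complement of $\{\nu\}$, and again every SPSD $K$ is admissible. For lowest-order N\'ed\'elec elements with $d=3$, one has $T_\nu=\{\nu\}$. The integrand $u^TK_0u+(\operatorname{curl}u)^TK_1\operatorname{curl}u$ is then admissible for all SPSD tensors $K_0$ and $K_1$.
\end{example}

The variation of the coefficients is measured as follows. The objects in this definition appear only in the analysis; the algorithm does not use them.

\begin{definition}\label{majorant}
A \emph{majorant} of $K$ is a pair $(\widehat K,G)$ of admissible matrix functions such that $K\preceq\widehat K$, $G$ does not couple entries of different types, and
\begin{equation}\label{variation}
\widehat K(x)\preceq2\widehat K(y)+|x-y|^\alpha G(x)
\end{equation}
in one of the following two senses:
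\begin{itemize}
\item[(C1)] $\alpha=2$, $G$ is constant, and \eqref{variation} holds for all $x$ and $y$;
\item[(C2)] $\alpha=1$, $G$ is constant on each open cell of level $0$, and \eqref{variation} holds whenever $x$ and $y$ lie in the same such cell.
\end{itemize}
We put $\sigma=2$ in case (C1) and $\sigma=d+1$ in case (C2). The quadratic forms~\eqref{form} with coefficients $\widehat K$ and $G$ are denoted by $\hat a$ and $g$, and
\[
\hat a_k(v)=\hat a(v)+h_k^\alpha g(v)\qquad(v\in V_L).
\]
\end{definition}

\begin{remark}\label{smooth}
Let $K$ be admissible. If it is constant, or constant on each cell of level $0$, then $(K,0)$ is a majorant. For variable $K$, the inequality
\begin{equation}\label{lip}
K(x)\preceq2K(y)+\Lambda^2|x-y|^2I
\end{equation}
holds if $K=F^TF$ and $F$ has Lipschitz constant $\Lambda/\sqrt2$. It also holds, for some $\Lambda$, if $K$ extends to an SPSD function on $\mathbb R^d$ with bounded second derivatives, because then $K(x)+K(2y-x)\preceq2K(y)+\Lambda^2|x-y|^2I$. Neither condition involves a lower bound for $K$.
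\end{remark}

\section{From inexact two-grid methods to multigrid cycles}\label{sec:alg}

This section is purely algebraic. We bound $B_L$ by a sum over the levels in which the coarse levels carry geometrically small weights.

\begin{lemma}\label{twogrid}
In the setting of Lemma~\ref{XZ}, assume that $B_{\rm c}\succeq A_{\rm c}$. Then $B_{\rm ITG}\succeq A$, and for all $\mathbf v$ and $\mathbf y$,
\[
\|\mathbf v\|_{B_{\rm ITG}}^2\leq3\|\mathbf v\|_A^2+2\|\mathbf v-P\mathbf y\|_M^2+\|\mathbf y\|_{B_{\rm c}}^2.
\]
\end{lemma}

\begin{proof}
Carrying out the minimization and comparing with Lemma~\ref{XZ}, we find
\[
\|\mathbf v\|_{B_{\rm ITG}}^2=\|\mathbf v\|_A^2+\min_{\mathbf y}\Big(\|S\mathbf v-P\mathbf y\|_{\widetilde M}^2+\|\mathbf y\|_{B_{\rm c}-A_{\rm c}}^2\Big).
\]
This gives $B_{\rm ITG}\succeq A$. Since $M\succeq A$, we have $\widetilde M\preceq M$ and $\|M^{-1}A\mathbf v\|_M\leq\|\mathbf v\|_A$. The upper bound now follows from $S\mathbf v-P\mathbf y=(\mathbf v-P\mathbf y)-M^{-1}A\mathbf v$.
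\end{proof}

Let $q$ be a polynomial with
\begin{equation}\label{poly}
q(0)=0,\qquad\mu:=q'(0)>0,\qquad0<q(t)\leq1\quad(0<t\leq1).
\end{equation}
The \emph{cycle with polynomial $q$} is obtained by replacing step~3 of Algorithm~\ref{alg} with
\[
\mathbf y\gets q(B_{k-1}^{-1}A_{k-1})A_{k-1}^{-1}\mathbf r.
\]
Since $q(0)=0$, this step requires $\deg q$ applications of $B_{k-1}^{-1}$ and no solve with $A_{k-1}$. The function $1/q(t)-1/(\mu t)$ is continuous on $[0,1]$, so there is a constant $c_q\geq0$ with
\begin{equation}\label{cq}
1\leq\frac1{q(t)}\leq\frac1{\mu t}+c_q\qquad(0<t\leq1).
\end{equation}

\begin{example}\label{polys}
The classical cycle of index $\gamma$ has $q(t)=1-(1-t)^\gamma$ and $\mu=\gamma$. Algorithm~\ref{alg} has
\[
q(t)=1-(1-t)(1-2t)^2=t\big(1+4(1-t)^2\big),\qquad\mu=5.
\]
If $\mathsf T_\gamma$ is the Chebyshev polynomial of degree $\gamma$ and $\theta>1$, then
\[
q(t)=\frac{\mathsf T_\gamma(\theta)-\mathsf T_\gamma(\theta-(1+\theta)t)}{\mathsf T_\gamma(\theta)+1}
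\]
satisfies~\eqref{poly}, and $\mu\to\gamma^2$ as $\theta\to1$.
\end{example}

\begin{theorem}\label{abstract}
Assume that $M_k$ is symmetric and $M_k\succeq A_k$ for $1\leq k\leq L$. For the cycle with polynomial $q$, one has $B_k\succeq A_k$ for all $k$. Moreover, arbitrary vectors $\mathbf v_0,\dots,\mathbf v_L$ on the respective levels satisfy
\[
\|\mathbf v_L\|_{B_L}^2\leq\mu^{-L}\|\mathbf v_0\|_{A_0}^2+\sum_{k=1}^L\mu^{k-L}\Big(3\|\mathbf v_k\|_{A_k}^2+2\|\mathbf v_k-P_k\mathbf v_{k-1}\|_{M_k}^2+c_q\|\mathbf v_{k-1}\|_{A_{k-1}}^2\Big).
\]
\end{theorem}

\begin{proof}
Suppose that $B_{k-1}\succeq A_{k-1}$, which is true for $k=1$. Then the eigenvalues of $B_{k-1}^{-1}A_{k-1}$ lie in $(0,1]$. The cycle on level $k$ is the inexact two-grid method with
\[
B_{\rm c}=A_{k-1}\,q(B_{k-1}^{-1}A_{k-1})^{-1}.
\]
Diagonalizing $A_{k-1}$ and $B_{k-1}$ simultaneously and using~\eqref{cq}, we obtain
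\[
A_{k-1}\preceq B_{\rm c}\preceq\mu^{-1}B_{k-1}+c_qA_{k-1}.
\]
Lemma~\ref{twogrid} yields $B_k\succeq A_k$ and
\[
\|\mathbf v_k\|_{B_k}^2\leq3\|\mathbf v_k\|_{A_k}^2+2\|\mathbf v_k-P_k\mathbf v_{k-1}\|_{M_k}^2+c_q\|\mathbf v_{k-1}\|_{A_{k-1}}^2+\mu^{-1}\|\mathbf v_{k-1}\|_{B_{k-1}}^2.
\]
Apply this inequality for $k=L,\dots,1$.
\end{proof}

\begin{remark}
Polynomial acceleration of the coarse solver is the AMLI idea of~\cite{AV}, and overweighted corrections for nonelliptic problems were proposed in~\cite{BY}. Estimates that span several levels were used in~\cite{Hybrid}. The advantage of Theorem~\ref{abstract} for our purpose is that no two-grid constant has to be small. Only the asymptotic growth of the energies per level competes with $\mu$.
\end{remark}

\section{A decomposition for arbitrary coefficients}\label{sec:dec}

Throughout this section a majorant is fixed. We construct the vectors $\mathbf v_k$ for Theorem~\ref{abstract}, beginning with one variable.

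Let $0\leq k\leq l\leq L$ and $m=2^{l-k}$. We work on $[0,1]$, or on $\mathbb R$ in a periodic direction. Let $X_l$ be the space of functions that are affine on each interval of level $l$, with no continuity, boundary, or periodicity condition. For an interval $I$ of level $k$, let $I^*$ be the set of points within distance $3h_k$ of $I$. In case (C2), we intersect $I^*$ with the closed interval of level $0$ that contains $I$. A linear operator $F$ on $X_l$ has \emph{local bound} $c$ if
\[
\|Ff\|_{L^2(I)}\lesssim c\,\|f\|_{L^2(I^*)}\qquad\text{for all $f\in X_l$ and all intervals $I$ of level $k$}.
\]
Every $f\in X_l$ can be written as $f=f^{\rm c}+f^0$, with $f^{\rm c}\in X_l$ continuous and $f^0$ piecewise constant. The two parts are unique up to a constant. This allows an operator and its derivative to be merged into one.

\begin{lemma}\label{oneD}
Let $e$ be a linear map from the continuous functions into the continuous functions in $X_k$, with $\max_I|e\psi|\lesssim\max_{I^*}|\psi|$ for every $I$. Assume that $e$ either reproduces all affine functions or annihilates all of them. For $f\in X_l$ with antiderivative $\Phi$, set
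\[
e'f=(e\Phi)',\qquad\bar ef=ef^{\rm c}+e'f^0.
\]
These operators are well defined. The operator $\bar e$ agrees with $e$ on continuous functions and with $e'$ on piecewise constants, and $(\bar ef)'=\bar e(f')$ for continuous $f$. Moreover, $e'$ has local bound $1$ and $\bar e$ has local bound $m$.
\end{lemma}

\begin{proof}
Since $e1$ is constant, $e'f$ does not depend on the choice of $\Phi$. Since $e1=e'1$, the function $\bar ef$ does not depend on the splitting of $f$. The algebraic assertions follow.

Fix $I$ and normalize $\Phi$ and $f^{\rm c}$ to vanish at a point of $I$. Then
\[
\max_I|e'f|\lesssim h_k^{-1}\max_{I^*}|\Phi|\lesssim h_k^{-1/2}\|f\|_{L^2(I^*)},
\]
which is the bound for $e'$. The functions $f^{\rm c}$ and $f$ have the same slope on each interval of level $l$. The inverse inequality on these intervals gives
\[
\max_{I^*}|f^{\rm c}|\leq\|(f^{\rm c})'\|_{L^1(I^*)}\lesssim h_k^{1/2}h_l^{-1}\|f\|_{L^2(I^*)}.
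\]
From $\bar ef=ef^{\rm c}+e'f-e'f^{\rm c}$ we conclude that
\[
\|\bar ef\|_{L^2(I)}\lesssim\|f\|_{L^2(I^*)}+h_k^{1/2}\max_{I^*}|f^{\rm c}|\lesssim m\|f\|_{L^2(I^*)}.\qedhere
\]
\end{proof}

For continuous $\psi$, define the continuous function $p_k\psi\in X_k$ by its nodal values as follows.
\begin{itemize}
\item In case (C1), choose for each node an adjacent interval of level $k$, periodically if the direction is periodic. Project $\psi$ onto the affine functions in $L^2$ of that interval and evaluate at the node, as in~\cite{SZ}. At a clamped end, take the value of $\psi$ instead.
\item In case (C2), take the value of $\psi$ at every node.
\end{itemize}
Lemma~\ref{oneD} applies to $p_k$, and we put $\pi_k=\bar p_k$. This operator maps $Y_l$ into $Y_k$ and $Z_l$ into $Z_k$, and it is the identity if $k=l$. For $k\geq1$, the hypotheses of the lemma also hold for $p_{k-1}$, so $\pi_{k-1}$ has local bound $m$ as well.

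On $Z_l$, the operator $\pi_k$ agrees with $p_k'$, which has local bound $1$. On $Y_l$, it agrees with an operator $p_k^\circ$ on $X_l$ that has local bound
\[
\beta=1\quad\text{in case (C1)},\qquad\beta=m^{1/2}\quad\text{in case (C2)}.
\]
In case (C1), $p_k^\circ$ is given by the same local projections, with the value $0$ at clamped ends. In case (C2), $p_k^\circ f$ is, on each $I$, the affine function that matches the one-sided limits of $f$ at the ends of $I$. Its bound follows from the inverse inequality.

We pass to $d$ variables. For a cell $Q=I_1\times\dots\times I_d$ of level $k$, put $Q^*=I_1^*\times\dots\times I_d^*$. These sets have bounded overlap. If $F_j$ has local bound $c_j$, then Fubini's theorem gives
\begin{equation}\label{tensor}
\|(F_1\otimes\dots\otimes F_d)f\|_{L^2(Q)}\lesssim c_1\cdots c_d\,\|f\|_{L^2(Q^*)}\qquad(f\in X_l^{\otimes d}).
\end{equation}
Such operators act on vector-valued functions entry by entry. If every factor of $F=F_1\otimes\dots\otimes F_d$ is of the form $\bar e$, then Lemma~\ref{oneD} shows that
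\begin{equation}\label{commute}
\xi^TD(Fv)=F(\xi^TDv)\qquad\text{for all $v\in V_l$ and all constant vectors $\xi$}.
\end{equation}
In particular, this holds for $\Pi_k=\pi_k\otimes\dots\otimes\pi_k$, which maps $V_l$ into $V_k$. Commuting projections built from a one-dimensional pair $(e,e')$ are standard; see, e.g.,~\cite{BRSV}. What we use in addition is that in~\eqref{commute} a single scalar operator acts on a combination of entries of different types.

Finally, we introduce the subspaces on which the smoother will act. Let $k\geq1$, let $j$ be a direction, and let $\varphi_i$ be the hat function of the node $t_i$ of level $k$ in that direction. The \emph{slab space} $V_{k,j,i}\subset V_k$ is spanned by the basis functions whose factor in direction $j$ is either $\varphi_i$ (for fields with $j\notin T_\nu$) or the indicator function of an interval adjacent to $t_i$ (for fields with $j\in T_\nu$). For multilinear elements, these are the unknowns on one grid line if $d=2$, and on one grid plane if $d=3$.

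\begin{lemma}\label{key}
Let $0\leq k\leq l$, $m=2^{l-k}$, and $v\in V_l$. Then
\begin{equation}\label{growth}
\hat a_k(\Pi_kv)\lesssim m^\sigma\hat a_k(v),\qquad g(\Pi_kv)\lesssim m^{\sigma-\alpha}g(v).
\end{equation}
If $k\geq1$, there are $w_{j,i}\in V_{k,j,i}$ such that
\begin{equation}\label{slabs}
(\Pi_k-\Pi_{k-1})v=\sum_{j,i}w_{j,i},\qquad\sum_{j,i}\hat a_k(w_{j,i})\lesssim m^{2d}\,\hat a_k(v).
\end{equation}
\end{lemma}

\begin{proof}
We first freeze the coefficients. Put $\widehat K_k=\widehat K+h_k^\alpha G$. Let $Q$ be a cell of level $k$ with center $z$. By~\eqref{variation}, the matrices $\widehat K_k(x)$ and $\widehat K_k(z)$ are spectrally equivalent for almost all $x\in Q^*$, with constants depending only on $d$. By admissibility,
\[
\widehat K_k(z)=\sum_\xi\xi\xi^T,
\]
where each $\xi$ in the finite sum is supported either on the entries with $|T|\leq1$ or on those with $|T|\geq d-1$. By~\eqref{commute}, it suffices to estimate $\Pi_kf$ for the scalar functions $f=\xi^TDv$.

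Suppose that $\xi$ is of the first kind, and put $\rho=p_k^\circ$. Each summand of $f$ has the factor $Y_l$ in all directions but at most one, and $\pi_k-\rho$ vanishes on $Y_l$. Hence $f$ is annihilated by every tensor product that contains $\pi_k-\rho$ in two directions. If $\xi$ is of the second kind, the same is true with $\rho=p_k'$ and $Z_l$. Expanding $\Pi_k=(\rho+(\pi_k-\rho))^{\otimes d}$, we get in both cases
\[
\Pi_kf=\rho^{\otimes d}f+\sum_{j=1}^d\big(\rho^{\otimes(j-1)}\otimes(\pi_k-\rho)\otimes\rho^{\otimes(d-j)}\big)f.
\]
Since $1\leq\beta\leq m$, the estimate~\eqref{tensor} gives
\[
\|\Pi_kf\|_{L^2(Q)}^2\lesssim m^2\beta^{2(d-1)}\|f\|_{L^2(Q^*)}^2=m^\sigma\|f\|_{L^2(Q^*)}^2.
\]
Summation over $\xi$ and $Q$ proves the first inequality in~\eqref{growth}.

The matrix $G$ is constant on the interior of $Q^*$, and it is a sum of matrices $\xi\xi^T$ with each $\xi$ supported on a single type $T$. Then $f=\xi^TDv$ lies in $V_l^T$, where $\Pi_k$ is a tensor product of factors $p_k^\circ$ and $p_k'$. The squared bound in~\eqref{tensor} is therefore at most $\beta^{2d}=m^{\sigma-\alpha}$. This proves the second inequality.

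For~\eqref{slabs}, define
\[
e_i\psi=(p_k\psi-p_{k-1}\psi)(t_i)\,\varphi_i,
\]
summed over all periodic copies of the node if the direction is periodic. This operator annihilates affine functions and satisfies the hypotheses of Lemma~\ref{oneD}. It is zero if $t_i$ is a clamped end. Since $\sum_ie_i=p_k-p_{k-1}$, we have $\sum_i\bar e_i=\pi_k-\pi_{k-1}$. By telescoping, the functions
\[
w_{j,i}=\big(\pi_k^{\otimes(j-1)}\otimes\bar e_i\otimes\pi_{k-1}^{\otimes(d-j)}\big)v
\]
add up to $(\Pi_k-\Pi_{k-1})v$. The operator $\bar e_i$ maps $Y_l$ to multiples of $\varphi_i$ and $Z_l$ to multiples of $\varphi_i'$, so $w_{j,i}\in V_{k,j,i}$. All $d$ factors have local bound $m$. Hence \eqref{tensor} and~\eqref{commute} give
\[
\|\xi^TDw_{j,i}\|_{L^2(Q)}\lesssim m^d\|\xi^TDv\|_{L^2(Q^*)}
\]
for every $\xi$. At most $2d$ of the $w_{j,i}$ are nonzero on $Q$. Summing over the vectors $\xi$ that make up $\widehat K_k(z)$, and then over $Q$, we obtain~\eqref{slabs}.
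\end{proof}

The right-hand side of~\eqref{growth} contains $\hat a_k(v)$, which may exceed $\hat a_l(v)$ by a factor $m^\alpha$. The next proof removes this loss by descending through the levels in blocks of fixed length.

\begin{theorem}\label{decomposition}
Let $\tau>2^\sigma$. For every $v\in V_L$, there are $v_k\in V_k$ and $w_{k,j,i}\in V_{k,j,i}$ such that $v_L=v$, $v_k-v_{k-1}=\sum_{j,i}w_{k,j,i}$, and
\[
\hat a_k(v_k)\leq C\tau^{L-k}\hat a_L(v)\quad(0\leq k\leq L),\qquad
\sum_{j,i}\hat a_k(w_{k,j,i})\leq C\tau^{L-k}\hat a_L(v)\quad(1\leq k\leq L).
\]
The constant $C$ depends only on $d$ and $\tau$.
\end{theorem}

\begin{proof}
For an integer $s\geq1$, put $\kappa=2^s$ and $\tilde a_k=\hat a+(\kappa h_k)^\alpha g$. Let $l-s\leq k\leq l$, $m=2^{l-k}$, and $u\in V_l$. Since $h_k\leq\kappa h_l$, we have
\begin{equation}\label{compare}
\hat a_k(u)\leq\tilde a_l(u).
\end{equation}
The two inequalities in~\eqref{growth} now give
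\[
\hat a(\Pi_ku)\lesssim m^\sigma\tilde a_l(u),\qquad(\kappa h_k)^\alpha g(\Pi_ku)\lesssim m^\sigma(\kappa h_l)^\alpha g(u).
\]
Thus there is a constant $C_1\geq1$, depending on $d$ but not on $s$, such that
\begin{equation}\label{block}
\tilde a_k(\Pi_ku)\leq C_12^{\sigma(l-k)}\tilde a_l(u).
\end{equation}
Choose $s$ so that $C_12^{\sigma s}\leq\tau^s$.

Set $v_L=v$. For $l=L,L-s,L-2s,\dots$ in turn, define $v_k=\Pi_kv_l$ for $\max\{0,l-s\}\leq k<l$. By~\eqref{block} and the choice of $s$, each of these levels $l$ satisfies
\[
\tilde a_l(v_l)\leq\tau^{L-l}\tilde a_L(v)\leq\kappa^\alpha\tau^{L-l}\hat a_L(v).
\]
One more application of~\eqref{block}, together with $\hat a_k\leq\tilde a_k$, gives the bound for every $v_k$. If $k\geq1$ and $l-s<k\leq l$, then $v_k-v_{k-1}=(\Pi_k-\Pi_{k-1})v_l$, because $\Pi_lv_l=v_l$. By~\eqref{slabs} and~\eqref{compare}, this difference has a splitting with
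\[
\sum_{j,i}\hat a_k(w_{k,j,i})\lesssim\kappa^{2d}\,\tilde a_l(v_l)\leq\kappa^{2d+\alpha}\tau^{L-k}\hat a_L(v).\qedhere
\]
\end{proof}

\section{Convergence of multigrid methods}\label{sec:mg}

We first observe that the restriction of $a$ to a slab space is a problem of the same kind in one dimension less.

\begin{lemma}\label{reduction}
Let $d\geq3$. On $V_{k,j,i}$, the form $a$ is a form~\eqref{form} in $d-1$ variables, with at most $2r$ fields and finest level $k$. It has a majorant of the same class, (C1) or (C2), whose quadratic forms are the restrictions of $\hat a$ and $g$.
\end{lemma}

\begin{proof}
Let $x'$ collect the variables other than $x_j$. Each field of $u\in V_{k,j,i}$ is a sum of at most two terms $\chi(x_j)y(x')$, where $\chi$ is a fixed hat or indicator function and $y$ has type $T_\nu\setminus\{j\}$. Take the functions $y$ as the new fields, and let $D'y$ list them and their derivatives as in section~\ref{sec:pre}. Then $Du=W(x_j)D'y$ for a bounded matrix function $W$. An entry of $Du$ of type $T$ involves only entries of $D'y$ of type $T\setminus\{j\}$.

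The new coefficients are obtained from $K$, $\widehat K$, and $G$ by the map
\[
X\mapsto\int_0^1W^TXW\,dx_j.
\]
This map is linear and preserves $\preceq$, so it preserves~\eqref{variation} and $K\preceq\widehat K$. It also preserves the constancy of $G$, globally or cellwise, and the absence of couplings between different types. Finally, $|T|\leq1$ implies $|T\setminus\{j\}|\leq1$, and $|T|\geq d-1$ implies $|T\setminus\{j\}|\geq(d-1)-1$. Hence admissibility is preserved.
\end{proof}

The method can now be defined by recursion on the dimension. Fix polynomials $q_2,\dots,q_d$ satisfying~\eqref{poly}; the cycle in dimension $n$ uses $q_n$. Let $U_{k,j,i}$ be the inclusion of $V_{k,j,i}$ in $V_k$, and let $A_{k,j,i}=U_{k,j,i}^TA_kU_{k,j,i}$, which is a principal submatrix of $A_k$. The smoother is the damped block Jacobi method
\begin{equation}\label{smoother}
M_k^{-1}=\frac1{2d}\sum_{j,i}U_{k,j,i}B_{k,j,i}^{-1}U_{k,j,i}^T.
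\end{equation}
For $d=2$ we take $B_{k,j,i}=A_{k,j,i}$, which is banded or cyclically banded. For $d\geq3$, $B_{k,j,i}^{-1}$ is one cycle of the $(d-1)$-dimensional method for $A_{k,j,i}$. Treating planes by a two-dimensional cycle is established practice~\cite{TT,TOS}. The method uses only the grid, the matrix $A$, and the fixed polynomials.

\begin{theorem}\label{main}
Let $d\geq2$, and let $(\widehat K,G)$ be a majorant of $K$. Assume that, for $2\leq n\leq d$,
\begin{equation}\label{slope}
q_n'(0)>4\quad\text{in case {\rm(C1)}},\qquad q_n'(0)>2^{n+1}\quad\text{in case {\rm(C2)}}.
\end{equation}
Then there is a constant $C$, depending only on $d$ and the polynomials, such that
\begin{equation}\label{mainest}
a(v)\leq\|v\|_{B_L}^2\leq C\big(\hat a(v)+h^\alpha g(v)\big)\qquad\forall\,v\in V_L.
\end{equation}
Consequently,
\begin{equation}\label{rate}
\|E_{\rm MG}\|_A\leq1-\frac1{C\Theta},\qquad\Theta=\max_{v\in V_L\setminus\{0\}}\frac{\hat a(v)+h^\alpha g(v)}{a(v)}.
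\end{equation}
If $\deg q_n<2^n$ for all $n$, then the setup and each cycle take $O(N)$ arithmetic operations, with a constant depending only on $d$, $r$, and $n_0$.
\end{theorem}

\begin{proof}
We argue by induction on $d$. There is a constant $C'$ with
\begin{equation}\label{slabbound}
a(w)\leq\|w\|_{B_{k,j,i}}^2\leq C'\hat a_k(w)\qquad\forall\,w\in V_{k,j,i}.
\end{equation}
For $d=2$ this holds with $C'=1$. For $d\geq3$ it is~\eqref{mainest} in dimension $d-1$, by Lemma~\ref{reduction}.

Lemma~\ref{additive} gives, for $w\in V_k$,
\begin{equation}\label{Mnorm}
\|w\|_{M_k}^2=2d\,\min\Big\{\sum_{j,i}\|w_{j,i}\|_{B_{k,j,i}}^2:\ w=\sum_{j,i}w_{j,i},\ \ w_{j,i}\in V_{k,j,i}\Big\}.
\end{equation}
In any such splitting, at most $2d$ terms are nonzero on a given cell, so $a(w)\leq2d\sum_{j,i}a(w_{j,i})$. With the lower bound in~\eqref{slabbound}, this shows that $M_k\succeq A_k$. Theorem~\ref{abstract} therefore applies, and it gives the lower bound in~\eqref{mainest}.

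Put $\mu=q_d'(0)$. By~\eqref{slope}, we can fix $\tau$ with $2^\sigma<\tau<\mu$. Given $v$, take the decomposition of Theorem~\ref{decomposition}. From \eqref{slabbound} and~\eqref{Mnorm},
\[
\|v_k-v_{k-1}\|_{M_k}^2\leq2dC'\sum_{j,i}\hat a_k(w_{k,j,i}).
\]
Also, $a(v_k)\leq\hat a_k(v_k)$. Inserting these bounds into Theorem~\ref{abstract}, we obtain
\[
\|v\|_{B_L}^2\leq C''\sum_{k=0}^L\Big(\frac\tau\mu\Big)^{L-k}\hat a_L(v)\leq\frac{C''\mu}{\mu-\tau}\,\hat a_L(v),
\]
with $C''$ depending only on $d$ and the polynomials. This proves~\eqref{mainest}. The eigenvalues of $B_L^{-1}A$ then lie in $[1/(C\Theta),1]$, which is~\eqref{rate}.

It remains to count operations. All matrices $A_k$ and $P_k$ have a bounded number of nonzero entries in each row and column. On level $k$ there are $O(h_k^{-1})$ slab spaces, each of dimension $O(h_k^{1-d})$. Their solvers can be set up and applied in linear time, by banded elimination if $d=2$ and by induction otherwise. The setup on level $k$ thus costs $O(2^{dk})$. The cost $W_k$ of a cycle satisfies $W_k\leq(\deg q_d)W_{k-1}+O(2^{dk})$ and $W_0=O(1)$. Since $\deg q_d<2^d$, both totals are $O(2^{dL})=O(N)$.
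\end{proof}

By Example~\ref{polys}, the conditions on slope and degree can always be met together. In case (C1), Algorithm~\ref{alg} serves in every dimension, since $5>4$ and $3<2^n$. In case (C2), one can take Chebyshev polynomials of degree $2^n-1$, since $(2^n-1)^2>2^{n+1}$. For $n=3$, degree $5$ is already enough.

\begin{corollary}\label{cases}
Let $K$ be admissible. In each of the following cases, a cycle costs $O(N)$ operations and $\|E_{\rm MG}\|_A\leq1-1/(C(d)\Theta)$.

{\rm(i)} If $K$ is constant, then Algorithm~\ref{alg} achieves $\Theta=1$.

{\rm(ii)} If $K$ is constant on each cell of level $0$, with arbitrary jumps between cells, then a fixed Chebyshev cycle achieves $\Theta=1$.

{\rm(iii)} Assume that the elements are multilinear or that $d\leq3$. If $K$ satisfies~\eqref{lip} and $a(v)\geq c_0\|v\|^2+\varepsilon\|Dv\|^2$ on $V_L$, where $c_0,\varepsilon\geq0$ are not both zero, then Algorithm~\ref{alg} achieves
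\[
\Theta\leq1+\Lambda^2\min\Big\{\frac{13d}{c_0},\,\frac{h^2}\varepsilon\Big\}.
\]
\end{corollary}

\begin{proof}
In (i) and (ii), use the majorant $(K,0)$. In (iii), the identity matrix is admissible, so $(K,\Lambda^2I)$ is a majorant of class (C1). The bound for $\Theta$ follows from the inverse inequality $h^2\|Dv\|^2\leq(h^2+12d)\|v\|^2$.
\end{proof}

\begin{example}
Parts (i) and (ii) cover diffusion with any anisotropy, elasticity with any elasticity tensor, and the curl--curl problem of Example~\ref{elements} with any pair of tensors. For~\eqref{aniso} with a Lipschitz field $\mathbf b$, one can take $\widehat K=K$ and $g(v)=2\operatorname{Lip}(\mathbf b)^2\|\nabla v\|^2$. This gives
\[
\Theta\leq1+2\operatorname{Lip}(\mathbf b)^2\,h^2/\varepsilon
\]
in every dimension. The field may vanish, and its field lines may be closed or chaotic.
\end{example}

\begin{example}
Regard $x_d$ as time, and let $\mathcal Lu=\partial_du+\sum_{j<d}F_j\partial_ju+F_0u$, where the matrices $F_j$ are Lipschitz, and symmetric for $j\geq1$. Impose periodicity in space and $u=0$ at $x_d=0$. The energy estimate for symmetric hyperbolic systems gives $\|\mathcal Lu\|^2\geq c_0\|u\|^2$ with $c_0>0$. By Remark~\ref{smooth} and part (iii), Algorithm~\ref{alg} converges uniformly in $h$ for the space--time least-squares form $a(u)=\|\mathcal Lu\|^2$. No property of the characteristics is used.
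\end{example}

\begin{remark}
Suppose that $(K,G)$ is a majorant of $K$ of class (C1), but that $\Theta$ is large. One may then discretize with $K+h^2G$ in place of $K$. For this coefficient $\Theta\leq2$, with no further assumption. If $u$ is the exact solution, the modified discrete solution minimizes $a(u-v)+h^2g(v)$ over $v\in V_L$. For smooth $u$, the usual $O(h)$ error bound in the energy norm is therefore retained.
\end{remark}

We finally show that the number $4$ in~\eqref{slope} cannot be lowered, even for a scalar equation with constant coefficients.

\begin{theorem}\label{sharp}
Let $d=2$ and $n_0=2$, and consider periodic bilinear elements with
\[
a(v)=\|\partial_1v+\partial_2v\|^2+h^2\|Dv\|^2.
\]
Let $q$ satisfy~\eqref{poly}, and let $\mu_*\geq1$ be such that $q(t)\leq\mu_*t$ on $[0,1]$. Then the cycle with polynomial $q$ and smoother~\eqref{smoother} satisfies
\[
\|E_{\rm MG}\|_A\geq1-C\,(\mu_*/4)^L,
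\]
where $C$ is an absolute constant. In particular, the classical cycles of index $\gamma\leq3$ are not uniformly convergent, and neither is any cycle with a fixed polynomial~\eqref{poly} of degree at most two.
\end{theorem}

\begin{proof}
Identify $V_k$ with its dual through the $L^2$ inner product $(\cdot,\cdot)$, so that $P_k^T$ becomes the $L^2$ projection onto $V_{k-1}$. The operators $A_k$ and $M_k$ commute with the grid translations. They are therefore diagonal in the discrete Fourier basis, which is $L^2$-orthogonal. Since $M_k\succeq A_k$, the operator $I-M_k^{-1}A_k$ is a self-adjoint $L^2$ contraction. Like $P_k^T$, it preserves the functions of mean zero.

For $w\in V_{k,j,i}$, the orthogonality of $\varphi_i$ and $\varphi_i'$ gives $a(w)\geq\|\partial_jw\|^2=3h_k^{-2}\|w\|^2$. At most four slabs overlap, so \eqref{Mnorm} yields $(M_kw,w)\geq3h_k^{-2}\|w\|^2$ on $V_k$. Hence $\widetilde M_k^{-1}\preceq2M_k^{-1}\preceq h_k^2I$.

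Let $\lambda_k$ be the maximum of $(B_k^{-1}f,f)/\|f\|^2$ over the nonzero $f\in V_k$ of mean zero. The assumption on $q$ implies $B_{\rm c}^{-1}\preceq\mu_*B_{k-1}^{-1}$. Thus~\eqref{invB} gives
\[
\lambda_k\leq h_k^2+\mu_*\lambda_{k-1}.
\]
If $v\in V_0$ and $\partial_1v+\partial_2v=0$, then $\partial_jv$ has no jumps in direction $j$, and it vanishes by periodicity. So $\|\partial_1v+\partial_2v\|$ is a norm on the functions of mean zero in the fixed space $V_0$. Consequently $\lambda_0\lesssim1$ and $\lambda_L\lesssim\mu_*^L$.

Let $u\in V_L$ interpolate $\cos2\pi(x_1-x_2)$. This function has mean zero, and the interpolation error estimate gives $a(u)\lesssim h^2\|u\|^2$. By the Cauchy--Schwarz inequality,
\[
(B_Lu,u)\geq\frac{\|u\|^4}{(B_L^{-1}u,u)}\geq\frac{\|u\|^2}{\lambda_L}.
\]
It follows that
\[
1-\|E_{\rm MG}\|_A=\lambda_{\min}(B_L^{-1}A)\leq\frac{a(u)}{(B_Lu,u)}\lesssim h^2\lambda_L\lesssim(\mu_*/4)^L.
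\]

For the cycle of index $\gamma$, take $\mu_*=\gamma$. If $\deg q\leq2$, then $q(t)/t$ is affine. Its end values are $q(1)\leq1$ and $q'(0)=4q(1/2)-q(1)<4$, so one can take $\mu_*<4$.
\end{proof}

\section{Conclusions}\label{sec:con}

On uniform grids, a single multigrid cycle of linear cost converges uniformly for symmetric semidefinite second-order systems, with no ellipticity assumption and no information about the near-kernel. For constant coefficients the bound depends only on the dimension. For variable coefficients it depends in addition on $\Theta$, which compares the variation of the coefficients over one fine cell with the energy. Three coarse-grid iterations suffice for smooth coefficients, and two do not.

The theory is limited to lowest-order tensor-product elements. It does not cover simplicial or unstructured meshes, higher-order elements, or coefficients that change by large factors between neighboring fine cells. It concerns the algebraic solver and does not remove any locking present in the discretization. The constant $C(d)$ has not been optimized, and the borderline case $q'(0)=4$ is left open.

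\begin{thebibliography}{99}

\bibitem{AFW} D.~N. Arnold, R.~S. Falk, and R.~Winther, \emph{Multigrid in $H(\mathrm{div})$ and $H(\mathrm{curl})$}, Numer. Math., 85 (2000), pp.~197--217.

\bibitem{AB} O.~Axelsson and R.~Blaheta, \emph{Two simple derivations of universal bounds for the C.B.S. inequality constant}, Appl. Math., 49 (2004), pp.~57--72.

\bibitem{AM} O.~Axelsson and S.~Margenov, \emph{On multilevel preconditioners which are optimal with respect to both problem and discretization parameters}, Comput. Methods Appl. Math., 3 (2003), pp.~6--22.

\bibitem{AP} O.~Axelsson and A.~Padiy, \emph{On the additive version of the algebraic multilevel iteration method for anisotropic elliptic problems}, SIAM J. Sci. Comput., 20 (1999), pp.~1807--1830.

\bibitem{AV} O.~Axelsson and P.~S. Vassilevski, \emph{Algebraic multilevel preconditioning methods.~I}, Numer. Math., 56 (1989), pp.~157--177.

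\bibitem{Blaheta} R.~Blaheta, \emph{Nested tetrahedral grids and strengthened C.B.S. inequality}, Numer. Linear Algebra Appl., 10 (2003), pp.~619--637.

\bibitem{BrambleZhang} J.~H. Bramble and X.~Zhang, \emph{Uniform convergence of the multigrid V-cycle for an anisotropic problem}, Math. Comp., 70 (2001), pp.~453--470.

\bibitem{BY} A.~Brandt and I.~Yavneh, \emph{Accelerated multigrid convergence and high-Reynolds recirculating flows}, SIAM J. Sci. Comput., 14 (1993), pp.~607--626.

\bibitem{BRSV} A.~Buffa, J.~Rivas, G.~Sangalli, and R.~V\'azquez, \emph{Isogeometric discrete differential forms in three dimensions}, SIAM J. Numer. Anal., 49 (2011), pp.~818--844.

\bibitem{DMMO} H.~De Sterck, T.~A. Manteuffel, S.~F. McCormick, and L.~Olson, \emph{Least-squares finite element methods and algebraic multigrid solvers for linear hyperbolic PDEs}, SIAM J. Sci. Comput., 26 (2004), pp.~31--54.

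\bibitem{Hackbusch} W.~Hackbusch, \emph{Multi-Grid Methods and Applications}, Springer, Berlin, 1985.

\bibitem{KM} J.~Kraus and S.~Margenov, \emph{Robust Algebraic Multilevel Methods and Algorithms}, de Gruyter, Berlin, 2009.

\bibitem{KSA} O.~A. Krzysik, B.~S. Southworth, and H.~Al Daas, \emph{Two-level convergence of algebraic multigrid with overlapping smoothers and spectral coarse grids}, arXiv:2606.18404, 2026.

\bibitem{LWXZ} Y.-J. Lee, J.~Wu, J.~Xu, and L.~Zikatanov, \emph{Robust subspace correction methods for nearly singular systems}, Math. Models Methods Appl. Sci., 17 (2007), pp.~1937--1963.

\bibitem{Neuss} N.~Neuss, \emph{V-cycle convergence with unsymmetric smoothers and application to an anisotropic model problem}, SIAM J. Numer. Anal., 35 (1998), pp.~1201--1212.

\bibitem{Notay} Y.~Notay, \emph{Convergence analysis of perturbed two-grid and multigrid methods}, SIAM J. Numer. Anal., 45 (2007), pp.~1035--1044.

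\bibitem{Schoeberl} J.~Sch\"oberl, \emph{Multigrid methods for a parameter dependent problem in primal variables}, Numer. Math., 84 (1999), pp.~97--119.

\bibitem{SZ} L.~R. Scott and S.~Zhang, \emph{Finite element interpolation of nonsmooth functions satisfying boundary conditions}, Math. Comp., 54 (1990), pp.~483--493.

\bibitem{GenEO} N.~Spillane, V.~Dolean, P.~Hauret, F.~Nataf, C.~Pechstein, and R.~Scheichl, \emph{Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems in the overlaps}, Numer. Math., 126 (2014), pp.~741--770.

\bibitem{Stevenson} R.~Stevenson, \emph{Robustness of multi-grid applied to anisotropic equations on convex domains and on domains with re-entrant corners}, Numer. Math., 66 (1993), pp.~373--398.

\bibitem{TT} C.-A. Thole and U.~Trottenberg, \emph{Basic smoothing procedures for the multigrid treatment of elliptic 3D operators}, Appl. Math. Comput., 19 (1986), pp.~333--345.

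\bibitem{TOS} U.~Trottenberg, C.~W. Oosterlee, and A.~Sch\"uller, \emph{Multigrid}, Academic Press, London, 2001.

\bibitem{Hybrid} P.~S. Vassilevski, \emph{Hybrid V-cycle algebraic multilevel preconditioners}, Math. Comp., 58 (1992), pp.~489--512.

\bibitem{Vassilevski} P.~S. Vassilevski, \emph{Multilevel Block Factorization Preconditioners}, Springer, New York, 2008.

\bibitem{WCXX} Y.~Wu, L.~Chen, X.~Xie, and J.~Xu, \emph{Convergence analysis of V-cycle multigrid methods for anisotropic elliptic equations}, IMA J. Numer. Anal., 32 (2012), pp.~1329--1347.

\bibitem{XuZikatanov} J.~Xu and L.~T. Zikatanov, \emph{The method of alternating projections and the method of subspace corrections in Hilbert space}, J. Amer. Math. Soc., 15 (2002), pp.~573--597.

\bibitem{XuZhang} X.~Xu and C.-S. Zhang, \emph{A new analytical framework for the convergence of inexact two-grid methods}, SIAM J. Matrix Anal. Appl., 43 (2022), pp.~512--533.

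\bibitem{Yavneh} I.~Yavneh, \emph{Coarse-grid correction for nonelliptic and singular perturbation problems}, SIAM J. Sci. Comput., 19 (1998), pp.~1682--1699.

\bibitem{YXZ} G.~Yu, J.~Xu, and L.~T. Zikatanov, \emph{Analysis of a two-level method for anisotropic diffusion equations on aligned and nonaligned grids}, Numer. Linear Algebra Appl., 20 (2013), pp.~832--851.

\end{thebibliography}

\end{document}
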